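\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Sx}{\mathsf{S}}
\newcommand{\Eb}{\mathsf{E}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}

\title{The adiabatic limit of wave map flow on K\"ahler manifolds and on the plane}
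\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wave maps $\R\times\Sigma\to N$ with small initial velocity tangent to the moduli space of holomorphic maps are studied, where $\Sigma$ and $N$ are arbitrary compact K\"ahler manifolds. It is proved, with no nondegeneracy hypothesis, that for almost all initial data they converge, with all spatial derivatives, to the $L^2$ geodesic on every compact subinterval of its lifespan. An example shows that ``almost all'' cannot be replaced by ``all'', even where the moduli space is a manifold. Along geodesics of nondegenerate maps convergence always holds, and its optimal rate is found. Ward's conjecture is also proved in its original setting, $\Sigma=\R^2$, for every degree.
\end{abstract}

\section{Introduction}

A wave map from $\R\times\Sigma$ to a Riemannian manifold $N$ is a critical point of the action
\[
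\int\Big(\frac12\int_\Sigma|\phi_t|^2-E(\phi)\Big)dt,\qquad E(\phi)=\frac12\int_\Sigma|d\phi|^2 .
\]
When $\Sigma$ and $N$ are compact K\"ahler manifolds, Lichnerowicz's identity \cite{lic} says that
\begin{equation}\label{lich}
E(\phi)=E_0+V(\phi),\qquad V(\phi)=\int_\Sigma|\db\phi|^2,
\end{equation}
where $E_0$ depends only on the homotopy class of $\phi$. Holomorphic maps are therefore static solutions of least energy. We write $\M$ for the space of holomorphic maps, and consider the Cauchy problem
\begin{equation}\label{data}
\phi(0)=\phi_0\in\M,\qquad \phi_t(0)=\eps\phi_1,\qquad \phi_1\in T_{\phi_0}\M .
\end{equation}
Conservation of energy keeps $V(\phi)$ of order $\eps^2$. Following Manton's proposal for monopoles \cite{man}, Ward \cite{war} conjectured, for $\Sigma=\R^2$ and $N=S^2$, that the rescaled solution
\[
\phi_\eps(\tau)=\phi(\tau/\eps)
\]
is close to the geodesic $\psi(\tau)$ of the $L^2$ metric on $\M$ with initial data $(\phi_0,\phi_1)$. These geodesics have been studied in detail \cite{lee}. They may leave $\M$ in finite time, through the collapse of a lump \cite{sadspe}.

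Stuart justified the analogous approximation for vortices and monopoles \cite{stu1,stu2}. For wave maps, the best result known to us is due to Speight \cite{spe}, building on \cite{hasspe}. He proved that if $\Sigma$ is a flat two-torus and $N=S^2$, then $\phi_\eps\to\psi$ in $C^1$ on some interval $[0,\tau_*]$. He observed that his proof extends to other compact surfaces in large degree. He left open the case of K\"ahler targets, and expected $\tau_*$ to fall short of the collapse time of the geodesic.

To state our results, recall that $\M$ is a complex space \cite{dou}, which we give its reduced structure. The $L^2$ metric is a Riemannian metric on its smooth part $\M_{\rm reg}$. Call $\psi\in\M$ \emph{nondegenerate} if the dimension of $\M$ at $\psi$ equals $\dim H^0(\Sigma,\psi^*TN)$. Whole components of $\M$ may consist of degenerate maps. We embed $N$ isometrically in a Euclidean space, and write $\|\cdot\|_k$ for the $H^k(\Sigma)$ norm. Undecorated norms and inner products are those of $L^2$, and a dot means $\partial/\partial\tau$.

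\begin{thm}[Main Theorem]\label{main}
Let $\Sigma$ and $N$ be compact K\"ahler manifolds. There is a closed set $\Sx\subset\M$ which contains the singular points, contains no nondegenerate map, and is locally contained in a nowhere dense complex analytic subset of $\M$, with the following property.

Let $\psi:[0,\tau_*]\to\M\setminus\Sx$ be any geodesic, with initial data $(\phi_0,\phi_1)$. For all sufficiently small $\eps>0$ the problem \eqref{data} has a unique smooth solution on $[0,\tau_*/\eps]$, and for every $k$,
\begin{equation}\label{conv}
\lim_{\eps\to0}\ \sup_{0\le\tau\le\tau_*}\big(\|\phi_\eps-\psi\|_k+\|\dot\phi_\eps-\dot\psi\|_k\big)=0 .
\end{equation}
For almost every $(\phi_0,\phi_1)\in T\M_{\rm reg}$ the maximal geodesic in $\M_{\rm reg}$ never meets $\Sx$, so $\tau_*$ may be any time less than its lifespan.
\end{thm}

If $\Sigma$ is a Riemann surface of genus $g$ and $N=S^2$, all maps of degree $n\geq g$ are nondegenerate, so there are no exceptional geodesics in these degrees. In particular, in the setting of \cite{spe}, every $\tau_*$ less than the collapse time is admissible.

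On the plane, some zero modes are not square integrable. Let $\phi_0:\C\to\CP^l$ be a rational map of degree $n\ge1$. The \emph{leaf} of $\phi_0$ is the set of rational maps $\psi$ of degree $n$ with $\psi-\phi_0\in L^2(\R^2)$. It is a manifold on which the $L^2$ metric is finite, and Ward's prescription is geodesic motion in this leaf.

\begin{thm}[The plane]\label{plane}
Let $\Sigma=\R^2$ and $N=\CP^l$, $l\ge1$, with any K\"ahler metric. Let $\psi$ be any geodesic, defined on $[0,\tau_*]$, in the leaf of a nonconstant rational map. Then for all sufficiently small $\eps$ the problem \eqref{data} has a unique smooth solution on $[0,\tau_*/\eps]$, and \eqref{conv} holds for every $k$.
\end{thm}

The restriction to a leaf was questioned in \cite{spe}, because it forbids the degree one collapse found in \cite{raprod}. There is no conflict. For $l=n=1$ the leaf is a flat plane, and Theorem \ref{plane} says that collapse from the data \eqref{data} takes longer than any fixed multiple of $1/\eps$, once $\eps$ is small.

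The next two theorems give the optimal rate, and show that an exceptional set is needed.

\begin{thm}[Optimal rate]\label{rate}
In Theorem \ref{main}, suppose that each $\psi(\tau)$ is nondegenerate. Then for every $k$, and all $\tau\in[0,\tau_*]$,
\[
\|\phi_\eps-\psi\|_k\le C_k\eps^2,\qquad \|\dot\phi_\eps-\dot\psi\|_k\le C_k\eps .
\]
If the pointwise covariant acceleration $D_\tau\dot\psi$ is not identically zero at $\tau=0$, then neither bound can be improved, even for $k=0$.
\end{thm}

\begin{thm}[An exceptional geodesic]\label{counter}
Let $\Sigma$ be the square flat torus. There exist a compact K\"ahler manifold $N$, a point $\phi_0\in\M_{\rm reg}$ and a nonzero $\phi_1\in T_{\phi_0}\M$ such that, for small $\eps$, the solution of \eqref{data} is global and converges to the static map $\phi_0$ as $\eps\to0$, uniformly on $\R\times\Sigma$. So $\phi_\eps$ does not converge to the geodesic on any interval $[0,\tau_*]$.
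\end{thm}

The method of \cite{stu1,stu2,spe} rests on coercivity of the Hessian of $E$ transverse to $\M$. This fails at degenerate maps, and on the plane there is no spectral gap. We use instead the weak convergence method for strongly constrained mechanical systems, due to Rubin and Ungar \cite{rubung} and developed by Bornemann \cite{bor}. For infinite dimensional versions of the constraint problem see \cite{ebi,driglu}, and for compactness arguments in soliton dynamics see \cite{stu3}. Degenerate constraints of codimension one, in finite dimensions, are treated in \cite{bur}.

Our main task is to extend a frame of $T\M$ to vector fields $X_i$ on the space of maps such that
\[
|dV(X_i)|\le CV .
\]
The corresponding momenta then have bounded derivatives in slow time. In the degenerate case we obtain Lipschitz fields with this property from Mostowski's Lipschitz stratification \cite{mos}. The set where this construction fails has real codimension at least two, so a generic geodesic misses it. On the plane, we obtain the fields from the Riemann sphere by conformal invariance. Regularity comes from separate energy estimates, which make no use of coercivity.

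We prove nothing about the collapse time itself, and obtain no rate on the plane. We do not know whether the behaviour of Theorem \ref{counter} can occur for $N=S^2$ and $n<g$.

Section \ref{sec:mod} describes the space of maps near $\M$, and section \ref{sec:fields} constructs the fields $X_i$. The energy estimates are in section \ref{sec:energy}. Theorems \ref{main} and \ref{plane} are proved in section \ref{sec:long}, Theorem \ref{rate} in section \ref{sec:rate}, and Theorem \ref{counter} in section \ref{sec:counter}.

\section{The moduli space of static solutions}\label{sec:mod}

In this section $\Sigma$ is compact. We use a version of Kuranishi's construction \cite{kur}. Fix $\psi_0\in\M$, and let $\Eb=\psi_0^*TN$, a holomorphic vector bundle. Choose holomorphic charts $z_\alpha$ on $N$, and a partition of unity $\chi_\alpha$ on $\Sigma$ such that $\psi_0(\operatorname{supp}\chi_\alpha)$ lies in the domain of $z_\alpha$. For $p$ near $\psi_0(x)$ put
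\[
\ell_\alpha(x,p)=(dz_\alpha)_{\psi_0(x)}^{-1}\big(z_\alpha(p)-z_\alpha(\psi_0(x))\big)\in\Eb_x,\qquad \ell=\sum_\alpha\chi_\alpha\ell_\alpha .
\]
Each $\ell_\alpha$ is holomorphic in $(x,p)$, and $\ell(x,\cdot)$ is a holomorphic chart centred at $\psi_0(x)$. Let $\Theta(x,\cdot)$ be its inverse. A map $\phi$ uniformly close to $\psi_0$ is represented by the section $s=\ell(\cdot,\phi)$ of $\Eb$, and the chain rule gives
\begin{equation}\label{CR}
\db\phi=d_s\Theta\,P(s),\qquad P(s)=\db s+b(s),\qquad b(s)=-\sum_\alpha\db\chi_\alpha\otimes\ell_\alpha(\cdot,\Theta(\cdot,s)).
\end{equation}
Here $b$ involves no derivatives of $s$, and is holomorphic in $s$. Also $b(s)=O(|s|^2)$, because $\sum\db\chi_\alpha=0$ and the $\ell_\alpha$ agree to first order at $\psi_0(x)$.

Let $\Hh=H^0(\Sigma,\Eb)\cong\C^m$, let $\pi$ be the $L^2$ projection onto $\Hh$, and let $G=(\db^*\db)^{-1}\db^*$, the inverse being taken on $\Hh^\perp$. Then $G$ gains one derivative, $G\db=1-\pi$ and $\ker G=\ker\db^*$. By the inverse function theorem in $H^j$, with $j$ large, the equation
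\[
\kappa(y)+Gb(\kappa(y))=y
\]
defines a holomorphic map $\kappa$ on a ball about $0\in\Hh$, with $\kappa(0)=0$ and $\pi\kappa(y)=y$. The equation itself shows, inductively, that $\kappa$ is holomorphic into every $H^j$. Put
\[
\F(y)=P(\kappa(y)).
\]
Then $\F$ is holomorphic and $G\F(y)=0$, so $\F(y)$ is $L^2$ orthogonal to the image of $\db$. For $\phi$ near $\psi_0$ and $\xi\in\Hh$ define
\begin{equation}\label{coords}
y=y(\phi)=\pi s,\qquad w=s-\kappa(y),\qquad X_\xi(\phi)=d_s\Theta\,d\kappa_y(\xi).
\end{equation}
Thus $\pi w=0$, and $X_\xi$ is the variation of $\phi$ which moves $y$ in the direction $\xi$ with $w$ fixed.

\begin{prop}\label{chart}
For all $\phi\in C^0\cap H^1$ in a sufficiently small $C^0$ neighbourhood of $\psi_0$,
\begin{gather}
C^{-1}\big(\|\F(y)\|^2+\|w\|_1^2\big)\le V(\phi)\le C\big(\|\F(y)\|^2+\|w\|_1^2\big),\label{coer}\\
|dV_\phi(X_\xi)|\le C|\xi|V(\phi)+CV(\phi)^{1/2}\|d\F_y\xi\|.\label{dV}
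\end{gather}
\end{prop}

\begin{proof}
By \eqref{CR}, $V(\phi)$ is comparable to $\|P(s)\|^2$. We have
\begin{equation}\label{split}
P(s)=\F(y)+\db w+\big[b(\kappa(y)+w)-b(\kappa(y))\big].
\end{equation}
The first two terms are orthogonal, and $\|\db w\|\ge c\|w\|_1$ since $\pi w=0$. The bracket is bounded pointwise by $C\|s\|_{C^0}|w|$, so it can be absorbed. This gives \eqref{coer}.

Now differentiate with respect to $y$ in the direction $\xi$, with $w$ fixed. The derivative of $d_s\Theta$ is pointwise $O(|\xi|)$. By \eqref{split}, that of $P(s)$ is $d\F_y\xi$ plus a term which is pointwise $O(|\xi||w|)$. Since $V=\|d_s\Theta\,P(s)\|^2$, \eqref{dV} follows from \eqref{coer}.
\end{proof}

By \eqref{coer}, the map $y\mapsto\Theta(\cdot,\kappa(y))$ identifies $Z=\F^{-1}(0)$, near $0$, with a neighbourhood of $\psi_0$ in $\M$. These charts define the reduced complex structure of $\M$. The map $\psi_0$ is nondegenerate precisely when $\F\equiv0$. If $\Sigma$ is a Riemann surface then $\ker\db^*\cong H^1(\Sigma,\Eb)$, so this holds whenever $H^1(\Sigma,\Eb)=0$. In higher dimensions $\F$ takes values in an infinite dimensional space, but finitely many components suffice.

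\begin{lemma}\label{finite}
There is a holomorphic germ $F:(\Hh,0)\to(\C^a,0)$ such that, for $y$ near $0$ and all $\xi\in\Hh$,
\[
C^{-1}|F(y)|\le\|\F(y)\|\le C|F(y)|,\qquad \|d\F_y\xi\|\le C\big(|dF_y\xi|+|\xi||F(y)|\big).
\]
\end{lemma}

\begin{proof}
Write $(\cdot,\cdot)$ for the Hermitian $L^2$ product. The ring of holomorphic germs is Noetherian, so the ideal generated by the germs $(\F,f)$, $f\in L^2$, is generated by finitely many of them. Let these be the components of $F$. Then $|F|\le C\|\F\|$, and every $f$ satisfies, for some integer $n$,
\[
|(\F(y),f)|\le n|F(y)|,\qquad |(d\F_y\xi,f)|\le n\big(|dF_y\xi|+|\xi||F(y)|\big)
\]
for all $|y|<1/n$ and all $\xi$. For fixed $n$, the set of such $f$ is closed, convex and symmetric. By Baire's theorem one of these sets contains a ball about the origin.
\end{proof}

For the plane we apply this construction on $\CP^1=\C\cup\{\infty\}$.

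\begin{prop}\label{leaf}
Let $\psi_0:\CP^1\to\CP^l$ be holomorphic of degree $n\geq1$. Then $\F\equiv0$, and the map $\mathsf j$ sending $y$ to the holomorphic $1$-jet of $\Theta(\cdot,\kappa(y))$ at $\infty$ is a submersion near $0$. Near $\psi_0$, the leaf of $\psi_0$ is the fibre of $\mathsf j$ through $0$.
\end{prop}

\begin{proof}
By the Euler sequence, $\Eb$ is a quotient of $\mathcal O(n)^{l+1}$. Hence $H^1(\Eb)=0$ and $H^1(\Eb\otimes\mathcal O(-2))=0$. The first equality gives $\F\equiv0$. The second says that every $1$-jet at $\infty$ is attained by a holomorphic section, that is, $d\mathsf j_0$ is onto. In the coordinate $\zeta=1/z$, Lebesgue measure on $\C$ has density $|\zeta|^{-4}$. So a smooth function on $\CP^1$ lies in $L^2(\R^2)$ if and only if its $1$-jet at $\infty$ vanishes.
\end{proof}

Such a function lies in every $H^k(\R^2)$. So does $d\psi$, for every rational map $\psi$.

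\section{Vector fields adapted to the potential energy}\label{sec:fields}

We use standard facts about bounded subanalytic sets and maps \cite{dm}. They are preserved by algebraic operations, by taking minima over compact subanalytic sets and by passing to tangent spaces, and they admit Whitney stratifications.

\subsection{Lipschitz extension}

We need the following theorem of Mostowski \cite{mos}, in the form given by Parusi\'nski \cite[Proposition 1.5]{par}; see also \cite[\S2.2]{pp}.

\begin{thm}[Mostowski]\label{most}
Every germ of a complex analytic set of dimension $m$ has a bounded representative $Y$, with a filtration $Y=Y^m\supset\dots\supset Y^0\supset Y^{-1}=\emptyset$ by complex analytic sets, having the following properties. Each stratum $Y^j\setminus Y^{j-1}$ is empty or a complex manifold of dimension $j$. There is a constant $C$ such that, whenever $Y^{j-1}\subset W\subset Y^j$, every $L$-Lipschitz stratified vector field on $W$ bounded by $K$ extends to a $C(L+K)$-Lipschitz stratified vector field on $Y^j$.
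\end{thm}

Here ``stratified'' means tangent to the strata. We first check that extensions can be chosen subanalytic.

\begin{lemma}\label{subext}
If $Y^{j-1}\neq\emptyset$, then every compactly supported, subanalytic, Lipschitz stratified field $v$ on $Y^{j-1}$ extends to a field on $Y^j$ with the same properties.
\end{lemma}

\begin{proof}
For $q\in Y^j\setminus Y^{j-1}$ let $\Pi_q$ be the orthogonal projection onto the tangent space of the stratum, and let $\delta(q)=\dist(q,Y^{j-1})$. Given a unit tangent vector $e$ at $q$, apply Theorem \ref{most} to the field which is $0$ on $Y^{j-1}$ and $\delta(q)e$ at $q$. We find that $|e-\Pi_{q'}e|\le C|q-q'|/\delta(q)$ for all $q'$ in the stratum. The two tangent spaces have the same dimension, so
\begin{equation}\label{Pi}
|\Pi_q-\Pi_{q'}|\le C|q-q'|/\delta(q).
\end{equation}

Extend each real component of $v$ to the ambient space by the formula $\min_{q'}\big(v(q')+L|q-q'|\big)$. Here $L$ is a Lipschitz constant of $v$, and $q'$ runs over a compact subanalytic neighbourhood of $\operatorname{supp}v$ in $Y^{j-1}$. Multiply by a subanalytic Lipschitz cutoff, equal to $1$ on $\operatorname{supp}v$ and supported close to it. The result is a subanalytic Lipschitz field $\tilde v$ which equals $v$ on $Y^{j-1}$. We extend $v$ by $\Pi_q\tilde v(q)$.

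It remains to show that this extension is Lipschitz. Let $\hat v$ be any extension supplied by Theorem \ref{most}. Then $r=\tilde v-\hat v$ is Lipschitz and vanishes on $Y^{j-1}$, so $|r(q)|\le C\delta(q)$. Our extension is $\hat v+\Pi r$, and $\Pi r$, extended by zero to $Y^{j-1}$, is Lipschitz by \eqref{Pi}.
\end{proof}

We apply this to the union of a graph and a coordinate plane. That device is familiar from the theory of contact equivalence; for the Lipschitz category see \cite{bcfr}.

\begin{prop}\label{lipfields}
Let $F:(\C^m,0)\to(\C^a,0)$ be holomorphic and $Z=F^{-1}(0)$. Near $0$ there is a nowhere dense analytic subset $Z'\subset Z$, containing the singular points, with the following property. Near each $y_0\in Z\setminus Z'$ there are Lipschitz subanalytic vector fields $\xi_1,\dots,\xi_p$ on $\C^m$ which restrict to a smooth real frame of $TZ$ and satisfy
\begin{equation}\label{tameF}
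|dF_y\,\xi_i(y)|\le C|F(y)| .
\end{equation}
\end{prop}

\begin{proof}
Apply Theorem \ref{most} to $Y=\operatorname{graph}F\cup(\C^m\times\{0\})$, and identify $Z$ with $Z\times\{0\}\subset Y$. For each irreducible component $Z_\nu$ of the germ $Z$, let $j_\nu$ be the least $j$ with $Z_\nu\subset Y^j$. Let $Z'$ be the union of the singular set of $Z$ and the sets $Z_\nu\cap Y^{j_\nu-1}$. Near $0$ it is nowhere dense in $Z$.

Near $y_0\in Z\setminus Z'$, the set $Z$ is a submanifold of a single stratum $Y^j\setminus Y^{j-1}$. Choose real analytic fields on this stratum, near $y_0$, which restrict to a frame of $TZ$. Multiply them by a subanalytic Lipschitz cutoff equal to $1$ near $y_0$, and extend them by zero to $Y^j$. Then extend them to $Y$ by repeated use of Lemma \ref{subext}.

Let $v=(v',v'')$, with values in $\C^m\times\C^a$, be one of the resulting fields. The top stratum is dense both in $\operatorname{graph}F$ and in $\C^m\times\{0\}$. By continuity, $v$ is everywhere tangent to both of these manifolds. Put $\xi(y)=v'(y,F(y))$. Then $v''(y,F(y))=dF_y\xi(y)$ and $v''(y,0)=0$. Since $v''$ is Lipschitz, \eqref{tameF} follows.
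\end{proof}

\begin{defn}
A map $\psi\in\M_{\rm reg}$ is \emph{tame} if the following holds in some chart of section \ref{sec:mod} containing it. Near $y(\psi)$ there are Lipschitz subanalytic fields $\xi_i$ on $\Hh$ which restrict to a smooth real frame of $TZ$ and satisfy $\|d\F_y\xi_i(y)\|\le C\|\F(y)\|$. We let $\Sx$ be the set of all points of $\M$ which are not tame.
\end{defn}

Tameness is an open condition. Nondegenerate maps are tame, since then $\F\equiv0$ and constant fields will do. By Lemma \ref{finite} and Proposition \ref{lipfields}, $\Sx$ is locally contained in a nowhere dense analytic subset of $\M$. So $\Sx$ has the structure claimed in Theorem \ref{main}.

\subsection{A chain rule}

The fields $\xi_i$ need not be $C^1$. The next lemma compensates for this. Its use of Whitney's condition (a) is modelled on \cite{bdls}.

\begin{lemma}\label{chain}
Let $\xi$ be subanalytic and $L$-Lipschitz. Let $y_n$ and $y$ be uniformly Lipschitz curves in its domain, with $y_n\to y$ uniformly. Then almost everywhere
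\[
\Big|\frac{d}{d\tau}\big(\xi(y_n)-\xi(y)\big)\Big|\le L|\dot y_n-\dot y|+r_n,
\]
where the functions $r_n$ are uniformly bounded and tend to $0$ almost everywhere.
\end{lemma}

\begin{proof}
Take a Whitney stratification of the graph of $\xi$, and put $c_n=(y_n,\xi(y_n))$ and $c=(y,\xi(y))$. There are countably many strata, and a subset of $\R$ has only countably many isolated points. So at almost every $\tau$, each of these curves is differentiable and tangent to the stratum in which it then lies.

Fix such a $\tau$. By condition (a), there are vectors $(e_n,f_n)$ tangent to the stratum through $c_n(\tau)$ which converge to $\dot c(\tau)$. The vector $\dot c_n(\tau)-(e_n,f_n)$ is tangent to a submanifold of the graph of an $L$-Lipschitz map. Hence
\[
\Big|\frac{d}{d\tau}\xi(y_n)-f_n\Big|\le L|\dot y_n-e_n| .
\]
This gives the inequality with $r_n(\tau)\to0$. We may take $r_n$ bounded, since the left hand side in the lemma is bounded.
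\end{proof}

\subsection{Frames on the space of maps}

From now on we treat both settings together. For compact $\Sigma$, let $\M^\circ=\M\setminus\Sx$. For $\Sigma=\R^2$, let $\M^\circ$ be the leaf of $\phi_0$, and consider only maps $\phi$ with $\phi-\phi_0\in H^2(\R^2)$. These extend to maps in $C^0\cap H^1$ on $\CP^1$. Since $E$ and $V$ are conformally invariant, \eqref{lich} and Proposition \ref{chart} apply to them. The $L^2$ norm always refers to the metric of $\Sigma$.

\begin{prop}\label{frames}
Every point of $\M^\circ$ has a $C^0$ neighbourhood $\U$ carrying vector fields $\phi\mapsto X_i(\phi)\in L^2(\phi^*TN)$, $i=1,\dots,p$, with the following properties.
\begin{itemize}
\item[(i)] Every holomorphic map in $\U$ lies in $\M^\circ$, and there the $X_i$ form a basis of $T\M^\circ$.
\item[(ii)] $|dV_\phi(X_i(\phi))|\le CV(\phi)$.
\item[(iii)] Let $\phi_n,\gamma:I\to\U$ be curves on a compact interval, uniformly Lipschitz in $L^2\cap C^0$, with $\phi_n\to\gamma$ locally uniformly on $I\times\Sigma$. Then the curves $X_i(\phi_n)$ are uniformly Lipschitz in $L^2$ and converge to $X_i(\gamma)$ in $L^2$. Moreover, with $r_n$ as in Lemma \ref{chain},
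\[
\Big\|\frac{d}{d\tau}\big(X_i(\phi_n)-X_i(\gamma)\big)\Big\|\le C\|\dot\phi_n-\dot\gamma\|+r_n .
\]
\end{itemize}
\end{prop}

\begin{proof}
Put $X_i(\phi)=X_{\xi_i(y(\phi))}(\phi)$, as in \eqref{coords}. For compact $\Sigma$, the $\xi_i$ are the fields in the definition of tameness. For the plane they are a smooth real frame of $\ker d\mathsf j$, from Proposition \ref{leaf}. Then (i) is clear, and (ii) follows from \eqref{coer} and \eqref{dV}.

We can write
\[
X_i(\phi)(x)=\Phi\big(x,\phi(x),y,\xi_i(y)\big),
\]
where $\Phi$ is smooth. For the plane, we absorb the smooth field $\xi_i$ into the third argument. In that case $d\kappa_y(\xi_i(y))$ vanishes to second order at $\infty$ for every $y$, so it and its $y$ derivatives are $O((1+|z|)^{-2})$. In both settings, then, $\Phi$ and its first derivatives in the last three arguments are dominated by a fixed function in $L^2\cap L^\infty(\Sigma)$.

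Let $y_n=y(\phi_n)$ and $y=y(\gamma)$. The projection $\pi$ is an integral over a compact manifold, with respect to a measure bounded by a multiple of that of $\Sigma$. By dominated convergence, $y_n\to y$ uniformly, $X_i(\phi_n)\to X_i(\gamma)$ in $L^2$, and
\[
|\dot y_n-\dot y|\le C\|\dot\phi_n-\dot\gamma\|+o(1).
\]
Next,
\[
\frac{d}{d\tau}X_i(\phi_n)=\Phi_p\,\dot\phi_n+\Phi_y\,\dot y_n+\Phi_\xi\,\frac{d}{d\tau}\xi_i(y_n),
\]
which is bounded in $L^2$. Subtract the same formula for $\gamma$. The terms containing differences of the coefficients $\Phi_p,\Phi_y,\Phi_\xi$, multiplied by velocities of $\gamma$, tend to zero in $L^2$ by dominated convergence. The terms containing differences of velocities are controlled by the previous inequality and Lemma \ref{chain}.
\end{proof}

\section{Energy estimates}\label{sec:energy}

Let $d=\dim_\R\Sigma$, and fix an even integer $k=2r>d/2+2$. We use the classical local theory \cite{shastr}, \cite[Chapter 16]{tay}. The problem \eqref{data} has a unique smooth local solution, with $\phi-\phi_0$ a smooth curve in every $H^j$. This solution continues as long as $\|d\phi\|_k+\|\phi_t\|_k$ stays bounded.

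Let $D_t$ and $D$ be the temporal and spatial covariant derivatives on $\phi^*TN$. Let $R$ be the curvature of $N$ and $A$ its second fundamental form. With $u=\phi_t$, the wave map equation is
\begin{equation}\label{wm}
D_tu=\T(\phi),\qquad \T(\phi)=\tr Dd\phi=\Delta\phi-\tr A(\phi)(d\phi,d\phi).
\end{equation}
Differentiating in $t$ gives
\begin{equation}\label{jac}
D_t^2u+Ju=0,\qquad Jv=D^*Dv-\tr R(v,d\phi)d\phi .
\end{equation}
The operator $J$ is symmetric.

\begin{prop}[Gain of one derivative]\label{gain}
Let $\eps\le1$, and suppose that the solution of \eqref{data} satisfies $\|d\phi\|_k+\eps^{-1}\|u\|_k\le B$ on $[0,t_1]$. Then on that interval
\[
\|d\phi\|_{k+1}+\eps^{-1}\|u\|_{k+1}\le Ce^{C\eps t},
\]
where $C$ depends on $B$, $k$, $\phi_0$ and $\phi_1$, but not on $\eps$ or $t_1$.
\end{prop}

\begin{proof}
If $s>d/2$, then $H^s$ multiplies $H^j$ into itself for $0\le j\le s$. Smooth tensors on $N$, evaluated at $\phi$, act on $H^j$ for $j\le k+1$, with norms bounded in terms of $B$. On sections regarded as Euclidean valued functions, $J+\Delta$ is a first order operator with coefficients bounded in $H^{k-1}$. So $J:H^{j+2}\to H^j$ is bounded for $0\le j\le k-1$. Iterating the elliptic estimate for $\Delta$, and interpolating, gives
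\begin{equation}\label{ell}
\|v\|_{k+i}\le C\big(\|J^rv\|_i+\|v\|\big),\qquad i=0,1 .
\end{equation}

Let $J'=[D_t,J]$ and $J''=[D_t,J']$. We use $D_td\phi=Du$ and $[D_t,D]=R(u,d\phi)$, and write $*$ for contraction with a smooth tensor evaluated at $\phi$. Then
\begin{gather*}
J'v=\alpha*Dv+\beta*v,\\
\alpha=u*d\phi,\qquad \beta=Du*d\phi+u*Dd\phi+u*d\phi*d\phi .
\end{gather*}
So $J''$ is also of first order. Its coefficients are sums of terms of two kinds. Those of the first kind are $DD_tu*d\phi$, $D_tu*Dd\phi$, $D_tu*d\phi$ and $D_tu*d\phi*d\phi$. Those of the second kind are quadratic in $(u,Du,D^2u)$, with coefficients polynomial in $(d\phi,Dd\phi)$. Hence, for $0\le j\le k-2$,
\[
\|J'v\|_j\le C\eps\|v\|_{j+1},\qquad \|J''v\|_j\le C\big(\eps^2+\|D_tu\|_{k-1}\big)\|v\|_{j+1}.
\]

Put $W=J^ru$. Then $D_tW-J^rD_tu=\sum_{a+b=r-1}J^aJ'J^bu$. By \eqref{jac},
\[
D_t^2W+JW=\sum_{a+b=r-1}\big(2J^aJ'J^bD_tu+J^aJ''J^bu\big)+2\sum_{a+b+c=r-2}J^aJ'J^bJ'J^cu .
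\]
Each operator on the right has order at most $k-1$, so
\begin{equation}\label{comm}
\|D_tW-J^rD_tu\|\le C\eps^2,\qquad \|D_t^2W+JW\|\le C\big(\eps\|D_tu\|_{k-1}+\eps^3\big).
\end{equation}

For a section $v$ define $\mathcal E(v)=\frac12\|D_tv\|^2+\frac12\ip{v,Jv}$. Since $J$ is symmetric,
\begin{equation}\label{dE}
\frac{d}{dt}\mathcal E(v)=\ip{D_tv,D_t^2v+Jv}+\frac12\ip{v,J'v}\le\|D_tv\|\,\|D_t^2v+Jv\|+C\eps\|v\|_1^2 .
\end{equation}
We have $\ip{v,Jv}\ge c\|v\|_1^2-C\|v\|^2$, and $\|u\|+\|W\|\le C\eps$ by hypothesis. So for $C_1$ large, $Q=\mathcal E(u)+\mathcal E(W)+C_1\eps^2$ satisfies
\[
\|D_tu\|^2+\|u\|_1^2+\|D_tW\|^2+\|W\|_1^2+\eps^2\le CQ .
\]
By \eqref{ell} and \eqref{comm}, $\|D_tu\|_k^2+\|u\|_{k+1}^2\le CQ$. Then \eqref{jac}, \eqref{comm} and \eqref{dE} give $dQ/dt\le C\eps Q$. Initially $u=\eps\phi_1$ and $D_tu=\T(\phi_0)=0$, so $Q(0)\le C\eps^2$. Hence $Q\le C\eps^2e^{C\eps t}$, which bounds $u$.

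Finally, \eqref{wm} gives $\|\Delta\phi\|_k\le\|D_tu\|_k+C$, and this bounds $\|d\phi\|_{k+1}$.
\end{proof}

\section{Long time existence and proof of the main theorem}\label{sec:long}

Let $\psi:[0,\tau_*]\to\M^\circ$ be a geodesic, and put $\eta=\phi_\eps-\psi$. Energy conservation and the constant speed of $\psi$ give
\begin{equation}\label{energy}
\tfrac12\|\dot\phi_\eps\|^2+\eps^{-2}V(\phi_\eps)=\tfrac12\|\phi_1\|^2=\tfrac12\|\dot\psi\|^2 .
\end{equation}
Cover the image of $\psi$ by finitely many of the neighbourhoods $\U$ of Proposition \ref{frames}. Choose $\delta>0$ so small that every point of $[0,\tau_*]$ has a neighbourhood $I$ with the following property: all maps within $H^{k+1}$ distance $\delta$ of $\psi(I)$ lie in a single $\U$. Let $\sigma_\eps\le\tau_*$ be the largest time up to which $\phi_\eps$ exists and satisfies
\begin{equation}\label{boot}
\|\eta\|_{k+1}+\|\dot\eta\|_k\le\delta .
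\end{equation}
By the local theory, $\sigma_\eps>0$ and the solution extends beyond $\sigma_\eps$.

Suppose that $\phi_\eps\in\U$ on an interval. Since $\ip{\T(\phi),X_i}=-dV(X_i)$, equation \eqref{wm} gives, almost everywhere,
\begin{equation}\label{mom}
\frac{d}{d\tau}\ip{\dot\phi_\eps,X_i(\phi_\eps)}=-\eps^{-2}dV(X_i(\phi_\eps))+\Big\langle\dot\phi_\eps,\frac{d}{d\tau}X_i(\phi_\eps)\Big\rangle .
\end{equation}
By \eqref{energy} and Proposition \ref{frames}, the right hand side is bounded independently of $\eps$ on $[0,\sigma_\eps]$.

\begin{prop}\label{weak}
As $\eps\to0$, $\sup_{[0,\sigma_\eps]}\big(\|\eta\|+\|\dot\eta\|\big)\to0$.
\end{prop}

\begin{proof}
It suffices to show that every sequence $\eps_n\to0$ has a subsequence along which the claim holds. Write $\phi_n=\phi_{\eps_n}$, and assume that $\sigma_{\eps_n}\to\sigma$.

Suppose first that $\sigma>0$. By \eqref{boot} and the Arzel\`a--Ascoli theorem, we may assume that $\phi_n$ and $d\phi_n$ converge locally uniformly on $[0,\sigma)\times\Sigma$ to $\gamma$ and $d\gamma$. On compact time intervals, $\dot\phi_n\to\dot\gamma$ weakly in $L^2$. We have $\|\gamma-\psi\|_{k+1}\le\delta$, and $\gamma(\tau)$ is holomorphic by \eqref{energy}. So $\gamma$ is a Lipschitz curve in $\M^\circ$. (On the plane, $\gamma(\tau)$ is continuous at $\infty$, hence rational, and differs from $\phi_0$ by an $L^2$ function.)

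Define
\[
e_n=\tfrac12\|\dot\phi_n-\dot\gamma\|^2+\eps_n^{-2}V(\phi_n)=\tfrac12\|\phi_1\|^2-\ip{\dot\phi_n,\dot\gamma}+\tfrac12\|\dot\gamma\|^2 .
\]
These functions of $\tau$ converge weakly to $e=\frac12\|\phi_1\|^2-\frac12\|\dot\gamma\|^2$, so $e\ge0$.

Work on a compact subinterval of one of the intervals $I$. Abbreviate $X_i^n=X_i(\phi_n)$, $X_i=X_i(\gamma)$ and $p_i^n=\ip{\dot\phi_n,X_i^n}$. The $p_i^n$ are uniformly Lipschitz by \eqref{mom}, and converge weakly to $\ip{\dot\gamma,X_i}$. So they converge uniformly to a Lipschitz function $p_i$, equal almost everywhere to $\ip{\dot\gamma,X_i}$. The $X_i$ form a Lipschitz frame along $\gamma$, so $\dot\gamma$ is Lipschitz. Since $p_i^n(0)=\ip{\phi_1,X_i(\phi_0)}$ on the first interval, $\dot\gamma(0)=\phi_1$. Hence $e(0)=0$.

Rearranging \eqref{mom},
\[
\dot p_i^n-\ip{\dot\gamma,\dot X_i^n}-\ip{\dot\phi_n-\dot\gamma,\dot X_i}
=-\eps_n^{-2}dV(X_i^n)+\ip{\dot\phi_n-\dot\gamma,\dot X_i^n-\dot X_i}.
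\]
By Proposition \ref{frames}(ii) and (iii), the right hand side is at most $C(e_n+r_n)$ in absolute value. The left hand side converges weakly to $\dot p_i-\ip{\dot\gamma,\dot X_i}=\ip{\ddot\gamma,X_i}$. Therefore
\[
|\ip{\ddot\gamma,X_i}|\le Ce\qquad\mbox{almost everywhere.}
\]
As $\dot\gamma$ is a bounded combination of the $X_i$, it follows that $\dot e=-\ip{\ddot\gamma,\dot\gamma}\le Ce$. By Gronwall's inequality $e\equiv0$. So $\ddot\gamma$ is orthogonal to $T_\gamma\M^\circ$. This is the geodesic equation, and hence $\gamma=\psi$ on $[0,\sigma)$.

Now allow $\sigma=0$, and take any $\tau_n\in[0,\sigma_{\eps_n}]$ converging to some $\bar\tau$. The curves $\phi_n$ and $p_i^n$ are uniformly Lipschitz up to time $\sigma_{\eps_n}$. By what we have proved (or by the initial conditions, if $\sigma=0$), $\phi_n(\tau_n)\to\psi(\bar\tau)$ locally uniformly and $p_i^n(\tau_n)\to\ip{\dot\psi,X_i(\psi)}(\bar\tau)$. Also $X_i(\phi_n(\tau_n))\to X_i(\psi(\bar\tau))$ in $L^2$. Hence
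\[
\ip{\dot\phi_n(\tau_n),\dot\psi(\bar\tau)}\to\|\dot\psi(\bar\tau)\|^2 .
\]
Since $\|\dot\phi_n\|\le\|\dot\psi\|$ by \eqref{energy}, we conclude that $\dot\phi_n(\tau_n)\to\dot\psi(\bar\tau)$ in $L^2$. Thus $\sup\|\dot\eta\|\to0$, and integration in $\tau$ gives $\sup\|\eta\|\to0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{plane}]
By \eqref{boot}, Proposition \ref{gain} applies on $[0,\sigma_\eps/\eps]$, with $B$ independent of $\eps$. So $\|\eta\|_{k+2}+\|\dot\eta\|_{k+1}$ is bounded on $[0,\sigma_\eps]$, uniformly in $\eps$. Interpolating with Proposition \ref{weak},
\[
\sup_{[0,\sigma_\eps]}\big(\|\eta\|_{k+1}+\|\dot\eta\|_k\big)\to0 .
\]
For small $\eps$ the inequality \eqref{boot} is therefore strict at $\sigma_\eps$, which forces $\sigma_\eps=\tau_*$. Since $k$ can be taken arbitrarily large, \eqref{conv} follows.

It remains to prove the last assertion of Theorem \ref{main}. Consider a component of $\M_{\rm reg}$, of real dimension $p$. Its intersection with $\Sx$ is covered by countably many submanifolds $\Sx'$ of dimension at most $p-2$. The initial data whose geodesics meet $\Sx'$ form the image, under the geodesic flow, of an open subset of $\R\times T\M_{\rm reg}|_{\Sx'}$. This has dimension at most $2p-1$, so its image in $T\M_{\rm reg}$ has measure zero.
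\end{proof}

\section{The rate of convergence}\label{sec:rate}

In this section $\Sigma$ is compact, and we write $\phi$ for $\phi_\eps$.

\begin{lemma}\label{lowrate}
Suppose that $\psi$ lies in a compact set $K$ of nondegenerate maps. There exist $\delta,C>0$, depending only on $K$ and $\|\phi_1\|$, such that as long as $\|\eta\|_{C^0}\le\delta$,
\[
\|\eta\|+\|\dot\eta\|^2\le C\eps^2e^{C\tau}.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the norm of the orthogonal projection of $\dot\eta$ onto $T_\psi\M$, and put $\Lambda=\mu+\|\eta\|$. By \eqref{energy},
\begin{equation}\label{defect}
\tfrac12\|\dot\eta\|^2+\eps^{-2}V(\phi)=-\ip{\dot\eta,\dot\psi}\le C\Lambda .
\end{equation}
Divide time into intervals $[\tau_1,\tau_2]$ of a fixed length, on each of which $\phi$ and $\psi$ lie in a single chart with $\F\equiv0$. There we take the $\xi_i$ constant, so that the $X_i$ are smooth. Put $\psi_i=X_i(\psi)$ and $\zeta_i=X_i(\phi)-\psi_i$. Then
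\[
\|\zeta_i\|\le C\|\eta\|,\qquad \|\dot\zeta_i\|\le C\big(\|\eta\|+\|\dot\eta\|\big).
\]

Subtract the geodesic equation $\frac{d}{d\tau}\ip{\dot\psi,\psi_i}=\ip{\dot\psi,\dot\psi_i}$ from \eqref{mom}. This gives
\[
\frac{d}{d\tau}\big(\ip{\dot\eta,\psi_i}+\ip{\dot\phi,\zeta_i}\big)
=-\eps^{-2}dV(X_i)+\ip{\dot\eta,\dot\zeta_i}+\ip{\dot\eta,\dot\psi_i}+\ip{\dot\psi,\dot\zeta_i}.
\]
The first two terms on the right are $O(\Lambda)$, by \eqref{defect}. The last two equal $\frac{d}{d\tau}\big(\ip{\eta,\dot\psi_i}+\ip{\dot\psi,\zeta_i}\big)+O(\|\eta\|)$. Integrating,
\[
\mu(\tau)\le C\Big(\|\eta(\tau)\|+\Lambda(\tau_1)+\int_{\tau_1}^\tau\Lambda\Big).
\]

Next, $\frac{d}{d\tau}\ip{\eta,\psi_i}=O(\Lambda)$. So the component of $\eta$ tangent to $T_\psi\M$ has norm at most $C\big(\Lambda(\tau_1)+\int_{\tau_1}^\tau\Lambda\big)$. By \eqref{coer}, $\phi$ is within $L^2$ distance $CV^{1/2}$ of the holomorphic map with coordinate $y(\phi)$. Also $|y(\phi)-y(\psi)|\le C\|\eta\|$. So by Taylor's theorem and \eqref{defect}, the orthogonal component of $\eta$ has norm at most $C\big(\eps\Lambda^{1/2}+\|\eta\|^2\big)$.

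For $\delta$ small we may absorb $\|\eta\|^2$. Young's inequality then gives
\[
\Lambda(\tau)\le C\Big(\eps^2+\Lambda(\tau_1)+\int_{\tau_1}^\tau\Lambda\Big).
\]
Since $\Lambda(0)=0$, Gronwall's inequality on successive intervals yields $\Lambda\le C\eps^2e^{C\tau}$. Now use \eqref{defect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
By Theorem \ref{main}, all spatial derivatives of $\phi$ and $\dot\phi$ are bounded uniformly in $\eps$. So $J$ satisfies uniform elliptic estimates in every Sobolev space. Since $\T(\psi)=0$, equation \eqref{wm} can be written
\begin{equation}\label{diff1}
D_tu=\Delta\eta+\mathcal B\eta,
\end{equation}
where $\mathcal B$ is a first order operator whose coefficients are smooth functions of $x,\phi,\psi,d\phi,d\psi$. Differentiating in $t$ and using \eqref{jac},
\begin{equation}\label{diff2}
-Ju=\eps\big(\Delta\dot\eta+\mathcal B\dot\eta+\dot{\mathcal B}\eta\big)-A(\phi)(u,D_tu).
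\end{equation}
So Lemma \ref{lowrate} gives $\|D_tu\|_{-2}+\|Ju\|_{-2}\le C\eps^2$.

Let $k=2r$ and $W=J^ru$ be as in section \ref{sec:energy}. Elliptic estimates and \eqref{comm} give
\[
\|D_tu\|_k\le C\big(\|D_tW\|+\eps^2\big),\qquad \|Ju\|_{k-1}\le C\big(\|W\|_1+\eps^2\big).
\]
By interpolation, $\|W\|\le C\|Ju\|_{k-2}\le\theta\|W\|_1+C_\theta\eps^2$ for every $\theta>0$. Hence for $C_2$ large, $\tilde Q=\mathcal E(W)+C_2\eps^4$ bounds a positive multiple of
\[
\|D_tW\|^2+\|W\|_1^2+\|D_tu\|_k^2+\|Ju\|_{k-1}^2+\eps^4 .
\]
By \eqref{comm} and \eqref{dE}, $d\tilde Q/dt\le C\eps\tilde Q$. At $t=0$ we have $D_tu=0$. We also have $Ju=\eps J\phi_1=0$, because $\phi_1$ is tangent to a curve of harmonic maps. So $\tilde Q(0)\le C\eps^4$, and $\tilde Q\le C\eps^4$ on $[0,\tau_*/\eps]$. Elliptic estimates applied to \eqref{diff1} and \eqref{diff2} now give $\|\eta\|_{k+2}+\eps\|\dot\eta\|_{k+1}\le C\eps^2$.

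For optimality, let $\nu=D_\tau\dot\psi(0)\ne0$, and consider $t\in[0,1]$. Suppose that, along some sequence $\eps\to0$, either $\sup\|\eta\|=o(\eps^2)$ or $\sup\|\dot\eta\|=o(\eps)$. The second alternative implies the first on this interval. By \eqref{diff1}, $\ip{D_tu,\nu}=O(\|\eta\|)=o(\eps^2)$. Therefore
\begin{align*}
\ip{\eta_{tt},\nu}&=\ip{D_tu,\nu}+\eps^2\ip{A(\phi)(\dot\phi,\dot\phi)-A(\psi)(\dot\psi,\dot\psi)-D_\tau\dot\psi,\nu}\\
&=-\eps^2\|\nu\|^2+o(\eps^2).
\end{align*}
As $\eta=\eta_t=0$ initially, $\ip{\eta,\nu}=-\frac12\eps^2\|\nu\|^2+o(\eps^2)$ at $t=1$. This is a contradiction.
\end{proof}

\begin{remark}[Longer times]
Suppose that $\psi$ stays in a compact set of nondegenerate maps for all $\tau\geq0$. As long as \eqref{boot} holds, with $\delta$ small, we may interpolate between Proposition \ref{gain} and Lemma \ref{lowrate}. This gives
\[
\|\eta\|_{k+1}+\|\dot\eta\|_k\le C\eps^{1/(k+2)}e^{C\tau}.
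\]
So for some $c=c(k)>0$, the solution exists and the left hand side tends to zero uniformly on $0\le\tau\le c\log(1/\eps)$.
\end{remark}

\section{An exceptional geodesic}\label{sec:counter}

We construct a target for which a family of wave maps obeys Newton's equation on $\C^2$. The potential vanishes exactly on a parabola, but a tangent line to this parabola is invariant under the motion.

\subsection{The target}

For small $\lambda\in\C$, the cubic $\mathcal C_\lambda:\ Y^2=X^3-X+\lambda$ is isomorphic to $\C/(\Z+\varpi(\lambda)\Z)$, where $\varpi$ is holomorphic and nonconstant, and $\varpi(0)=i$. So the smooth function
\[
h(\lambda)=\frac{|\varpi(\lambda)-i|^2}{2\Imag\varpi(\lambda)}
\]
has $h(0)=0$ and $dh(0)=0$, and is positive for small $\lambda\neq0$. For $a=(a_1,a_2)\in\C^2$ put
\[
f_1(a)=a_2^2-a_1^4,\qquad f_2(a)=a_2(a_2-a_1^2),\qquad \varpi_j=\varpi(f_j(a)).
\]
The common zero set of $f_1$ and $f_2$ is the parabola $a_2=a_1^2$.

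Let $\Omega$ be the family of surfaces $\mathcal C_{f_1(a)}\times\mathcal C_{f_2(a)}$ over a small ball about $a=0$. Write the fibre coordinates as $z_j=\theta_{j1}+\varpi_j\theta_{j2}$, with $\theta_j=(\theta_{j1},\theta_{j2})\in\R^2/\Z^2$. The semi-flat form \cite{gsvy}
\[
\omega=i\partial\db\Big(\frac12|a|^2+\sum_j\frac{(\Imag z_j)^2}{\Imag\varpi_j}\Big)=\frac i2\partial\db|a|^2+\sum_jd\theta_{j1}\wedge d\theta_{j2}
\]
is K\"ahler on $\Omega$. Its metric is
\begin{equation}\label{sf}
|da|^2+\sum_j\frac{|d\theta_{j1}+\varpi_j\,d\theta_{j2}|^2}{\Imag\varpi_j}.
\end{equation}

\begin{lemma}\label{compactify}
Some neighbourhood of the fibre $a=0$ in $(\Omega,\omega)$ is holomorphically isometric to an open subset of a compact K\"ahler manifold $N$.
\end{lemma}

\begin{proof}
Take the Zariski closure of $\Omega$ in $\CP^2\times\CP^2\times\CP^2$. Let $N$ be a resolution obtained by blowing up centres lying over the singular set. Then $\Omega$ is an open subset of $N$. A high power of $\mathcal O(1,1,1)$, twisted by exceptional divisors, is ample on $N$. On $\Omega$ it restricts to a positive power of $\mathcal O(\Gamma_1+\Gamma_2)$, where $\Gamma_j=\{z_j=0\}$.

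Let $\vartheta$ be the odd Jacobi theta function. The function
\[
e^{-\pi|a|^2}\prod_j|\vartheta(z_j,\varpi_j)|^2e^{-2\pi(\Imag z_j)^2/\Imag\varpi_j}
\]
is the squared norm of the canonical section of $\mathcal O(\Gamma_1+\Gamma_2)$, for a Hermitian metric with Chern form $\omega$. Hence there are a K\"ahler form $\omega_0$ on $N$ and a smooth function $\rho$ on $\Omega$ with $\omega=\omega_0+i\partial\db\rho$.

Let $\chi$ be a function on $N$ which is smooth away from the fibre $a=0$ and equals $\log|a|^2$ near it. For small $c>0$, $\omega_0+c\,i\partial\db\chi$ is positive away from this fibre. Choose a constant $K$ so large that $c\chi+K>\rho+1$ over the boundary of a smaller ball. Let $\tilde\rho$ be the regularized maximum \cite[Lemma I.5.18]{dem} of $\rho$ and $c\chi+K$ over this ball, and $c\chi+K$ elsewhere. Then $\omega_0+i\partial\db\tilde\rho$ is a K\"ahler form on $N$, equal to $\omega$ near the fibre.
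\end{proof}

\subsection{The wave maps}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\Sigma=\R^2/\Z^2$, take $N$ from Lemma \ref{compactify}, and let $\phi_0(x)=(0,x,x)$ in the coordinates $(a,\theta_1,\theta_2)$.

A holomorphic map close to $\phi_0$ has $a$ constant, by the maximum principle. Its components $\theta_j$ are holomorphic maps of elliptic curves, homotopic to the identity. So they are translations, and $\varpi_1=\varpi_2=i$. Conversely, all such maps are holomorphic. Near $\phi_0$, therefore, $\M$ is the manifold $\{a_2=a_1^2\}\times(\R^2/\Z^2)^2$. The constant vector $\phi_1$, with $a$ component $(1,0)$ and no $\theta$ component, is tangent to it.

Consider maps $\phi(t,x)=(a(t),x,x)$. For the metric \eqref{sf}, the $\theta$ components of the wave map equation hold identically, because the coefficients of the metric do not depend on $x$ and $\theta_t=0$. The energy density is $2+\mathcal W(a)$, where $\mathcal W=h\circ f_1+h\circ f_2$. So the remaining components read
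\[
a_{tt}=-\nabla\mathcal W(a),\qquad a(0)=0,\quad a_t(0)=(\eps,0).
\]
On the line $a_2=0$ we have $\partial f_1/\partial a_2=0$ and $f_2=0$. Since $dh(0)=0$, the gradient $\nabla\mathcal W$ is tangent to this line. Hence $a_2\equiv0$, and conservation of energy gives
\[
h\big(-a_1(t)^4\big)\le\tfrac12\eps^2 .
\]
As $h$ is positive on a punctured neighbourhood of $0$, the solution is global for small $\eps$, and $\sup_t|a(t)|\to0$ as $\eps\to0$. So $\phi\to\phi_0$ uniformly on $\R\times\Sigma$, whereas the geodesic leaves $\phi_0$ with unit speed.
\end{proof}

\end{document}
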